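# A short proof of Larsson's extension theorem for the Föllmer measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson (2014) gave conditions under which the Föllmer measure of a harmonic function of Brownian motion has an extension that is locally equivalent to Wiener measure on the filtration of a linear projection. We prove this theorem from a single inequality, obtained from the Itô isometry and Cauchy–Schwarz. The proof needs weaker hypotheses than the original. A separate final section uses the same inequality to obtain a necessary and sufficient condition.

## 1. Introduction

### Setting

We use the setting of [L, Section 5]. Let $\Omega$ be the space of right-continuous paths in $\mathbb R^q\cup\{\Delta\}$ that are absorbed at the cemetery $\Delta$ and have left limits before absorption. Let $Y$ be the coordinate process, $\mathbb G=(\mathcal G_t)$ its right-continuous, uncompleted filtration, and $\mathcal G=\bigvee_t\mathcal G_t$. Let $P$ be Wiener measure started at $y_0$, with expectation $E$.

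Let $h:\mathbb R^q\to[0,\infty)$ be continuous with $h(y_0)=1$. Suppose that
$$u=1/h\quad\text{is harmonic on}\quad U=\{h>0\}.$$
Gradients are set to zero off $U$. Put
$$\tau_n=n\wedge\inf\{t:h(Y_t)\le 1/n\},\qquad \tau=\lim_n\tau_n,\qquad N_t=u(Y_t)\mathbf 1_{\{t<\tau\}}.$$
Under $P$, we have $\tau=\infty$ almost surely and $N$ is a strictly positive local martingale. Its *Föllmer measure* $Q_0$ is the probability on $\mathcal G_{\tau-}$ that agrees with $N_{\tau_n}\cdot P$ on each $\mathcal G_{\tau_n-}$.

Let $\pi:\mathbb R^q\to\mathbb R^q$ be linear of rank $p<q$, with range $D$. Let $(\mathcal F_t)$ be the right-continuous filtration generated by $\pi(Y)$. The *equivalent measure extension problem* asks for a probability $Q$ on $\mathcal G$ such that
$$Q=Q_0\ \text{ on }\mathcal G_{\tau-},\qquad Q\sim P\ \text{ on }\mathcal F_t\ \text{ for every }t\ge0 .$$

The main result of [L] is the following existence theorem. The other two theorems of [L] take a solution as given and are not discussed here.

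**Theorem 1** ([L, Theorem 3]). *Assume that*

- **(H1)** *$t\mapsto E|\nabla u(Y_t)|$ is locally bounded on $[0,\infty)$;*
- **(H2)** *$(t,x)\mapsto E\big[\,|\pi\nabla u(Y_t)|\;\big|\;\pi(Y_t)=x\big]$ is locally bounded on $(0,\infty)\times D$.*

*Then the equivalent measure extension problem has a solution $Q$ under which*
$$W_t=Y_t-Y_0+\int_0^{t\wedge\tau}\nabla\ln h(Y_s)\,ds,\qquad t\ge 0,$$
*is a Brownian motion, the integral being $Q$-a.s. absolutely convergent.*

Since $\nabla u=-h^{-1}\nabla\ln h$, these are exactly the hypotheses of [L].

### Previous work

The measure $Q_0$ goes back to Föllmer [F] and to Doob's $h$-transform [D1]. Föllmer and Protter [FP] showed that the inverse Bessel process remains a local martingale when projected onto two of its three coordinates, but not when projected onto one. Kardaras and Ruf [KR] extended this to Bessel processes of general dimension. Biagini, Mazzon and Perkkiö [BMP] studied further consequences of the solvability of the extension problem.

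The only proof of Theorem 1 that I know of is the original one, which consists of Lemmas 7–12 of [L] and a concluding argument. After constructing $Q$, it proceeds as follows.

1. Filtering theory gives the drift $\theta$ of $\pi(Y)$ in its own filtration under $Q$.
2. A Gaussian density estimate extends (H2) to a neighbourhood of the initial space-time point.
3. A Bayes formula for non-equivalent measures shows that $\int_0^t|\theta_s|^2ds<\infty$.
4. A second Föllmer measure is built from the stochastic exponential of $\theta$, shown not to explode, and identified with $P$.

### What is new

The proof in Section 2 uses none of these four steps and no lemma of [L]. We construct $Q$ as a limit of measures $Q_n\sim P$ and prove, uniformly in $n$, a localized inequality of the form
$$Q_n(A)\le 2P(A)+C\sqrt{P(A)}$$
for events $A$ determined by $\pi(Y)$. This computation takes place entirely under Wiener measure and involves only bounded martingales.

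The proof needs only local square integrability in (H2). Section 3, which is not needed for Theorem 1, shows that this weakening repairs an example in [L]. It also shows that (H1) always holds and determines exactly when the problem is solvable.

### Tools

Besides Itô's formula and the Itô isometry, Section 2 uses three textbook facts [RY, Chapters V, VIII, IX].

- **Local existence.** If $b$ is locally Lipschitz on an open set, then $d\eta=b(\eta)\,dt+dB$ has a unique strong solution up to the limit of its exit times from compact subsets.
- **Girsanov's theorem.** If $\beta$ is bounded, predictable and zero after a fixed time, then $B+\int_0^\cdot\beta\,ds$ is a Brownian motion under the measure with density $\exp(-\int\beta\cdot dB-\frac12\int|\beta|^2ds)$.
- **Itô's representation theorem.** A square-integrable functional $F$ of a Brownian motion $(X_s)_{s\le T}$ equals $EF+\int_0^TH_s\cdot dX_s$, where $H$ is predictable for the filtration of $X$ and $E\int_0^T|H_s|^2ds=\operatorname{Var}F$.

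Step 1 below is the classical construction of a diffusion up to explosion, as in [M]. Working with unnormalized densities under a reference measure, as in Step 2, is an idea familiar from Zakai [Z]. The splitting of $Y$ into independent components is also used in [L].

## 2. Proof of Theorem 1

**Coordinates.** Choose orthonormal coordinates $y=(x,v)\in\mathbb R^p\times\mathbb R^{q-p}$ with $\ker\pi=\{x=0\}$, and write $Y=(X,V)$. Under $P$, the processes $X$ and $V$ are independent Brownian motions. We have $\pi(x,v)=Jx$ for a linear isomorphism $J:\mathbb R^p\to D$. Hence $X$ generates $(\mathcal F_t)$, and $\pi\nabla u=J\nabla_xu$. Put
$$g(t,x)=E|\nabla_xu(x,V_t)| .$$
The only consequence of (H2) that we use is

- **(H2′)** $\ g\in L^2_{\rm loc}\big((0,\infty)\times\mathbb R^p\big)$.

**Localization.** The measure $P$, and all the measures we construct, are carried by continuous $\mathbb R^q$-valued paths starting at $y_0$. For such paths and $n\ge2$, let
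$$\sigma_n=n\wedge\inf\{t:\ h(Y_t)\le 1/n\ \text{ or }\ |Y_t-y_0|\ge n\}.$$
Then $0<\sigma_n\uparrow\tau$, and up to time $\sigma_n$ the path stays in a fixed compact subset of $U$. So
$$N_{t\wedge\sigma_n}=1+\int_0^{t\wedge\sigma_n}\nabla u(Y_s)\cdot dY_s \tag{1}$$
is a bounded $P$-martingale. Define $Q_n=N_{\sigma_n}\cdot P$ on all of $\mathcal G$. By optional stopping,
$$E^{Q_n}[\xi;\,t<\sigma_n]=E[\xi N_t;\,t<\sigma_n]\qquad\text{for $\mathcal G_t$-measurable }\xi\ge0. \tag{2}$$

### Step 1. Construction of $Q$

Let $b=\nabla\ln u=-\nabla\ln h$, which is smooth on $U$. On an auxiliary space with probability $\mathbf P$ and a standard Brownian motion $B$, solve
$$d\eta_t=b(\eta_t)\,dt+dB_t,\qquad \eta_0=y_0,$$
on $[0,e_\infty)$, where $e_n=\sigma_n(\eta)$ and $e_\infty=\lim_n e_n$. Switch off the drift at time $e_n$:
$$\eta^n_t=y_0+B_t+\int_0^{t\wedge e_n}b(\eta_s)\,ds,\qquad t\ge 0. \tag{3}$$
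Since $\eta^n=\eta$ on $[0,e_n]$, we have $\sigma_n(\eta^n)=e_n$.

*The law of $\eta^n$ is $Q_n$.* Indeed, the Laplacian of $\ln u$ is $-|b|^2$, so Itô's formula gives
$$\frac1{N_{\sigma_n}(\eta^n)}=\frac1{u(\eta_{e_n})}=\exp\Big(-\int_0^{e_n}b(\eta_s)\cdot dB_s-\frac12\int_0^{e_n}|b(\eta_s)|^2ds\Big).$$
By Girsanov's theorem, $\eta^n$ has law $P$ when $\mathbf P$ is weighted by this density. Its law under $\mathbf P$ is therefore $N_{\sigma_n}\cdot P$.

By (2), the identity $u|b|=|\nabla u|$, and (H1),
$$\mathbf E\int_0^{T\wedge e_n}|b(\eta_t)|\,dt=\int_0^TE^{Q_n}\big[|b(Y_t)|;\,t<\sigma_n\big]dt\le\int_0^TE|\nabla u(Y_t)|\,dt<\infty .$$
By monotone convergence, the integral in (3) is a.s. absolutely convergent for $n=\infty$ too. Thus (3) defines a continuous process $\eta^\infty$, and
$$\eta^n\to\eta^\infty\quad\text{locally uniformly, a.s.}$$

Let $Q$ be the law of $\eta^\infty$. Since $\eta^\infty=\eta^n$ on $[0,e_n]$, we have $\sigma_n(\eta^\infty)=e_n$. Hence $\tau(\eta^\infty)=e_\infty$ and $W(\eta^\infty)=B$. As $\eta^\infty$ is adapted to the filtration of $B$, the process $W$ is a $(\mathbb G,Q)$-Brownian motion.

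The same agreement of paths shows that $Q$ and $Q_n$ give equal mass to $A\cap\{t<\sigma_n\}$ for $A\in\mathcal G_t$. Letting $n\to\infty$ in (2) gives
$$Q(A\cap\{t<\tau\})=E[N_t;A],\qquad A\in\mathcal G_t,\ t\ge0. \tag{4}$$
The measure $Q_0$ also satisfies (4), by its definition and optional stopping at $\tau_n$. The sets $A\cap\{t<\tau\}$ are closed under intersection and generate $\mathcal G_{\tau-}$ on $\{\tau>0\}$, which has full measure for both $Q$ and $Q_0$. So $Q$ extends $Q_0$.

Since $N_t>0$ $P$-a.s., (4) also gives $P\ll Q$ on $\mathcal G_t$. It remains to prove that $Q\ll P$ on $\mathcal F_t$. This is trivial if $p=0$, so assume $p\ge1$.

### Step 2. The inequality

Fix $0<\varepsilon<T$ and $R>0$, and put
$$\Gamma=\{\sigma_2>\varepsilon\}\in\mathcal G_\varepsilon,\qquad C^2=E\int_\varepsilon^Tg(s,X_s)^2\,\mathbf 1_{\{|X_s|\le R\}}\,ds .$$
The density of $X_s$ is bounded uniformly in $s\ge\varepsilon$, so $C<\infty$ by (H2′).

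**Claim.** *If $A\in\sigma(X_s:s\le T)$ and $\sup_{s\le T}|X_s|<R$ on $A$, then*
$$Q_n(A\cap\Gamma)\le 2P(A)+C\sqrt{P(A)}\qquad\text{for all }n\ge2. \tag{5}$$

*Proof.* In the filtration of $X$, write
$$\mathbf 1_A=P(A)+\int_0^TH_s\cdot dX_s,\qquad E\int_0^T|H_s|^2ds\le P(A).$$
Once $|X|$ has reached $R$, the conditional probability of $A$ stays at zero. So we may take $H_s=0$ whenever $|X_s|>R$.

On $\Gamma$ we have $\sigma_n>\varepsilon$ and $N_\varepsilon\le2$. By (1),
$$\mathbf 1_\Gamma N_{\sigma_n}=\mathbf 1_\Gamma N_\varepsilon+\int_\varepsilon^\infty\mathbf 1_{\Gamma\cap\{s\le\sigma_n\}}\nabla u(Y_s)\cdot dY_s .$$
Multiply by $\mathbf 1_A$ and take expectations:
$$
\begin{aligned}
Q_n(A\cap\Gamma)
&=E[N_\varepsilon;A\cap\Gamma]+E\int_\varepsilon^T\mathbf 1_{\Gamma\cap\{s\le\sigma_n\}}\,H_s\cdot\nabla_xu(Y_s)\,ds\\
&\le 2P(A)+E\int_\varepsilon^T|H_s|\,|\nabla_xu(X_s,V_s)|\,ds\\
&=2P(A)+E\int_\varepsilon^T|H_s|\,g(s,X_s)\,ds\\
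&\le 2P(A)+C\sqrt{P(A)} .
\end{aligned}
$$
The first line is the Itô isometry. The third holds because $V$ is independent of $(H,X)$. The last is Cauchy–Schwarz. ∎

### Step 3. Passage to the limit

Regard $X$ as an element of $C([0,T];\mathbb R^p)$ with the supremum norm. Let $O$ be an open subset of the ball $\{\|x\|_\infty<R\}$. The event $\{\eta^n\in\Gamma\}=\{e_2>\varepsilon\}$ is the same for all $2\le n\le\infty$. Since $\eta^n\to\eta^\infty$ uniformly on $[0,T]$, Fatou's lemma and (5) give
$$Q(\{X\in O\}\cap\Gamma)\le\liminf_nQ_n(\{X\in O\}\cap\Gamma)\le 2P(X\in O)+C\sqrt{P(X\in O)} .$$

Let $S$ be a Borel set with $P(X\in S)=0$. By outer regularity of Wiener measure, the part of $S$ inside the ball is contained in such sets $O$ with $P(X\in O)$ arbitrarily small. Therefore
$$Q\big(X\in S,\ \|X\|_\infty<R,\ \sigma_2>\varepsilon\big)=0. \tag{6}$$
Letting $R\uparrow\infty$ and $\varepsilon\downarrow0$ gives $Q(X\in S)=0$. Thus $Q\ll P$ on $\sigma(X_s:s\le T)$, which contains $\mathcal F_t$ for $t<T$. As $T$ is arbitrary, Theorem 1 is proved. ∎

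## 3. Further consequences of the inequality

### 3.1. An example that needs the weaker hypothesis

Example 2 of [L] takes $q=4$, $h(y)=|(y_1,y_2,y_3)|$ and $\pi(y)=(y_1,y_2)+y_4\alpha$, where $\alpha\in\mathbb R^2$ has nonzero entries. Given $\pi(Y_t)=x$, the pair $(s,v)=(Y^4_t,Y^3_t)$ is a nondegenerate Gaussian vector, and
$$|\pi\nabla u(Y_t)|=r\,(r^2+v^2)^{-3/2},\qquad r=|x-s\alpha| .$$
Integrating in $v$ gives a quantity of order $1/r$ for small $r$. Integrating next in $s$ gives a quantity of order $\log(1/d)$ for small $d=\operatorname{dist}(x,\mathbb R\alpha)$, locally uniformly in $(t,x)$.

So (H2) fails in this example. The verification in [L] misevaluates the integral
$$\int_{-1}^1|r|(r^2+v^2)^{-3/2}\,dr=\frac2{|v|}-\frac2{\sqrt{1+v^2}} .$$
However, a logarithmic singularity is locally square integrable. So (H2′) holds, and Section 2 shows that the extension problem in this example is solvable, as claimed in [L].

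### 3.2. A necessary and sufficient condition

Set $u=\infty$ off $U$. Then $u:\mathbb R^q\to(0,\infty]$ is continuous and satisfies the local super-mean-value inequality, so it is superharmonic. For $q\le2$ it is therefore constant, and $Q=P$ is a solution. Assume from now on that $q\ge3$.

A Borel set in $\mathbb R^p$ is *polar* if Brownian motion, from any starting point, almost surely avoids it at all positive times. We use two classical facts [AG, D2].

- **Riesz representation.** There are a constant $c\ge0$ and a Radon measure $\mu$ carried by $\mathbb R^q\setminus U$ such that
$$u(y)=c+\int|y-z|^{2-q}\,\mu(dz).$$
- **Infinities of potentials.** Define $k$ on $\mathbb R^p$ by $k=1$ if $p=1$, by $k(x)=1+\log^+(1/|x|)$ if $p=2$, and by $k(x)=|x|^{2-p}$ if $p\ge3$. If $\nu$ is a finite measure with compact support, then $\{k*\nu=\infty\}$ is polar.

**Theorem 2.** *Hypothesis (H1) always holds, so the extension $Q$ of Step 1 always exists. For $p\ge1$ the following are equivalent:*

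1. *The equivalent measure extension problem has a solution.*
2. *$\mu(K\times\mathbb R^{q-p})=0$ for every polar set $K\subset\mathbb R^p$.*
3. *$Q$ is a solution.*

In particular, the problem is always solvable when $p=1$, since only the empty set is polar in $\mathbb R$. Remark 7 of [L] asks for more general solvability conditions, and Theorem 2 answers this in the linear Brownian setting.

*Proof.* Below, $c_1,c_2,\dots$ are finite constants.

**(H1) holds.** Let $r=|y_0-z|>0$. On the ball $\{|y-z|<r/2\}$, the density of $Y_t$ is at most $c_1r^{-q}$, uniformly in $t>0$. Splitting the expectation along this ball gives $E|Y_t-z|^{1-q}\le c_2r^{1-q}$. Choose $r_0>0$ such that $U$ contains the ball of radius $r_0$ about $y_0$. Differentiating the Riesz representation on $U$ and using $u(y_0)=1$, we get
$$\sup_tE|\nabla u(Y_t)|\le c_3\int|y_0-z|^{1-q}\mu(dz)\le c_3/r_0 .$$

**(2) ⇒ (3).** Fix $\delta>0$. The measure $m(dz)=|y_0-z|^{2-q}\mu(dz)$ is finite. Choose a ball $\Sigma$ with $m(\Sigma^c)<\delta$, and let $\nu$ be the $x$-marginal of $\mu|_\Sigma$. By condition 2, the sets
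$$\Sigma_M=\{(x,v)\in\Sigma:\ k*\nu(x)\le M\}$$
increase to $\Sigma$ up to a $\mu$-null set. Fix $M$ with $m(\Sigma_M^c)<\delta$. Let $\nu'\le\nu$ be the $x$-marginal of $\mu|_{\Sigma_M}$, and put
$$w(y)=c+\int_{\Sigma_M}|y-z|^{2-q}\mu(dz).$$
Both $w$ and $u-w$ are nonnegative and harmonic on $U$, and
$$E[(u-w)(Y_{\sigma_n})]=(u-w)(y_0)<\delta .$$

We check that $w$ satisfies (H2′). The density of $V_t$ is at most $t^{-(q-p)/2}$. For $x\neq a$, scaling gives
$$\int_{\mathbb R^{q-p}}\frac{|x-a|\,dv}{(|x-a|^2+|v|^2)^{q/2}}=c_4|x-a|^{1-p}.$$
Hence
$$E|\nabla_xw(x,V_t)|\le c_5\,t^{-(q-p)/2}\int|x-a|^{1-p}\,\nu'(da).$$
For $a,a'$ in a bounded set,
$$\int_{|x|\le R}|x-a|^{1-p}|x-a'|^{1-p}dx\le c_6\,k(a-a').$$
This is trivial for $p=1$, and follows from the substitution $x=a+|a-a'|\xi$ for $p\ge2$. Therefore
$$\int_{|x|\le R}\Big(\int|x-a|^{1-p}\nu'(da)\Big)^2dx\le c_6\int (k*\nu)\,d\nu'\le c_6M\nu(\mathbb R^p)<\infty ,$$
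which proves (H2′) for $w$.

The computation of Step 2 now applies with $w(Y)$ in place of $N$, because $w$ is harmonic on $U$ and $0\le w\le u$. Adding the contribution of $u-w$ gives
$$Q_n(A\cap\Gamma)\le\delta+2P(A)+C_w\sqrt{P(A)},$$
where $C_w<\infty$ does not depend on $n$ or $A$. Step 3 then bounds the probability in (6) by $\delta$. Since $\delta$ is arbitrary, (6) holds, and $Q$ is a solution.

**(3) ⇒ (1)** is trivial.

**(1) ⇒ (2).** Suppose condition 2 fails. By inner regularity there is a compact set $L\subset\mathbb R^q\setminus U$ with $\mu(L)>0$ whose projection $K$ onto $\mathbb R^p$ is polar. Put
$$f(y)=\int_L|y-z|^{2-q}\mu(dz)\le u(y).$$
Since $Ef(Y_T)=O(T^{1-q/2})$, we can fix $T$ with $\kappa=f(y_0)-Ef(Y_T)>0$.

Let $L_\delta$ be the open $\delta$-neighbourhood of $L$. Outside $L_\delta$ we have $f\le\delta^{2-q}\mu(L)$. Optional stopping at $\sigma_n\wedge T$ gives
$$\kappa\le E[f(Y_{\sigma_n});\sigma_n<T]\le Q_n(\sigma_n<T,\ Y_{\sigma_n}\in L_\delta)+\delta^{2-q}\mu(L)\,P(\sigma_n<T).$$
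The last term tends to zero as $n\to\infty$. In the preceding term we may replace $Q_n$ by $Q$, since $\eta^n=\eta^\infty$ on $[0,e_n]$. Hence the event
$$\Xi_\delta=\{Y_t\in L_\delta\text{ for some rational }t<T\wedge\tau\}\in\mathcal G_{\tau-}$$
satisfies $Q_0(\Xi_\delta)=Q(\Xi_\delta)\ge\kappa$. These events decrease as $\delta\downarrow0$, so $Q_0(\bigcap_\delta\Xi_\delta)\ge\kappa$.

Let $Q'$ be any extension of $Q_0$. Under $Q'$, paths are right-continuous and start at $y_0\notin L$, so they stay away from $L$ for a positive time. Thus, for some $\varepsilon>0$, the event
$$\Big\{\inf_{t\in[\varepsilon,T]\cap\mathbb Q}\operatorname{dist}(X_t,K)=0\Big\}\in\mathcal F_T$$
has positive $Q'$-probability, where $\operatorname{dist}(\Delta,K)=\infty$. This event is $P$-null because $K$ is compact and polar. So $Q'$ is not a solution. ∎
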